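\documentclass[reqno,english]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[colorlinks=true]{hyperref}
\usepackage[margin=1.4in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\ca}[1]{\mathcal{#1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\p}{\partial}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\br}[1]{\left\langle#1\right\rangle}
\newcommand{\Mref}{\underline{M}}
\newcommand{\MNS}{M_{\mathrm{NS}}}
\newcommand{\MMS}{M_{\mathrm{MS}}}
\newcommand{\sfs}{\mathsf{s}}
\newcommand{\sfc}{\mathsf{c}}
\newcommand{\sff}{\mathsf{f}}
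\newcommand{\sfg}{\mathsf{g}}
\newcommand{\sfp}{\mathsf{p}}
\newcommand{\sfq}{\mathsf{q}}
\newcommand{\bfe}{\mathbf{e}}
\newcommand{\bfn}{\mathbf{n}}

\title[A short construction of non-cutoff Boltzmann shocks]{A short construction of shock profiles for the non-cutoff Boltzmann equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Weak shock profiles for the non-cutoff Boltzmann equation with hard potentials were constructed by Wynter, who showed that they are locally unique and lie close to Navier-Stokes profiles. We give a short proof of this theorem. We perturb from the Mott-Smith interpolation of the two end states, which reduces the problem to the logistic equation coupled to a coercive kinetic equation with constant coefficients. One contraction argument then produces both the Boltzmann and the Navier-Stokes profile. The only collisional estimates needed are the basic trilinear and coercivity bounds of Gressman and Strain. The proof also covers strong angular singularities, and gives uniqueness without a symmetry assumption.
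\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A planar shock in a monatomic gas can be described at the level of fluid dynamics or of kinetic theory. In the fluid description, the density, velocity and temperature $V=(\rho,u,T)$ obey
\begin{equation}\label{NS}
\p_t\begin{pmatrix}\rho\\ \rho u\\ \frac12\rho u^2+\frac32\rho T\end{pmatrix}
+\p_x\begin{pmatrix}\rho u\\ \rho u^2+\rho T\\ \frac12\rho u^3+\frac52\rho uT\end{pmatrix}
=\p_x\begin{pmatrix}0\\ \mu\,\p_xu\\ \mu u\,\p_xu+\varkappa\,\p_xT\end{pmatrix}.
\end{equation}
For $\mu=\varkappa=0$ these are the Euler equations, and a shock is a jump between two states $V_\pm$ moving at a speed $\sfs$. For positive viscosity $\mu$ and thermal conductivity $\varkappa$ they are the Navier-Stokes equations, and the jump is replaced by a smooth travelling wave. In the kinetic description, a shock profile is a solution of the travelling wave Boltzmann equation
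\begin{equation}\label{Boltzmann}
(\xi_1-\sfs)\p_xF=Q(F,F),\qquad (x,\xi)\in\RR\times\RR^3,
\end{equation}
which tends to $M_\pm=M_{V_\pm}$ as $x\to\pm\infty$, where
\[
M_{(\rho,u,T)}(\xi)=\frac{\rho}{(2\pi T)^{3/2}}e^{-\abs{\xi-ue_1}^2/2T}
\]
denotes a Maxwellian. Such profiles were obtained for long-range interactions by Wynter \cite{Wynter}, and the purpose of this article is to give a much shorter proof of his theorem.

The collision term is
\[
Q(F,F)(\xi)=\int_{\RR^3}\!\int_{\mathbb S^2}B\,\big[F(\xi_*')F(\xi')-F(\xi_*)F(\xi)\big]\dd\sigma\dd\xi_*,
\qquad
\xi',\xi_*'=\frac{\xi+\xi_*}{2}\pm\frac{\abs{\xi-\xi_*}}{2}\sigma .
\]
We always write $Q(f,g)$ for the \emph{symmetric} bilinear form associated with this quadratic map.

\medskip
\noindent\textbf{The collision kernel.} Let $\cos\vartheta=\sigma\cdot(\xi-\xi_*)/\abs{\xi-\xi_*}$. The following hypotheses are in force throughout.
\begin{itemize}
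\item The kernel is a product, $B=\abs{\xi-\xi_*}^\gamma b(\cos\vartheta)$.
\item The angular factor vanishes for $\vartheta>\pi/2$, and for some $c_b>0$ it satisfies
\[
c_b^{-1}\vartheta^{-1-2s}\le b(\cos\vartheta)\sin\vartheta\le c_b\,\vartheta^{-1-2s},\qquad 0<\vartheta\le\pi/2.
\]
\item The exponents satisfy $0<s<1$ and $-2s\le\gamma\le1$.
\end{itemize}
This includes the range $0<s<1/2$, $0<\gamma<1$ treated in \cite{Wynter}.

We fix $V_-=(1,0,1)$, with sound speed $\sfc=\sqrt{5/3}$ and Maxwellian $\Mref=M_-$. For small $\epsilon>0$, let $V_+$ be the state on the third Rankine-Hugoniot curve through $V_-$ at which $u+\sqrt{5T/3}=\sfc-\epsilon$, and let $\sfs$ be the shock speed. The classical expansions \cite{Lax} are
\begin{equation}\label{RH-expansion}
V_+=V_--\frac{\epsilon}{4\sfc}(3,3\sfc,2)+O(\epsilon^2),\qquad \sfs=\sfc-\frac\epsilon2+O(\epsilon^2),
\end{equation}
and the Rankine-Hugoniot conditions can be written as
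\begin{equation}\label{RH}
\int_{\RR^3}(\xi_1-\sfs)(M_+-M_-)\,(1,\xi,\abs\xi^2)\dd\xi=0 .
\end{equation}

Let $\HH^0=L^2(\Mref^{-1}\dd\xi)$, with inner product $\br{\cdot,\cdot}$. Let $\HH^1\subset\HH^0$ be the Hilbert space with norm $\norm{f}_{\HH^1}=\|\Mref^{-1/2}f\|_{N^{s,\gamma}}$, where
\begin{equation}\label{GS-norm}
\norm{g}_{N^{s,\gamma}}^2=\int\br\xi^{\gamma+2s}g^2\dd\xi
+\iint_{d(\xi,\xi')\le1}\big(\br\xi\br{\xi'}\big)^{\frac{\gamma+2s+1}{2}}\frac{(g(\xi')-g(\xi))^2}{d(\xi,\xi')^{3+2s}}\dd\xi'\dd\xi
\end{equation}
is the norm of Gressman and Strain \cite{GS}. Here $\br\xi^2=1+\abs\xi^2$ and $d(\xi,\xi')^2=\abs{\xi-\xi'}^2+\frac14(\abs\xi^2-\abs{\xi'}^2)^2$. The dual of $\HH^1$ with respect to $\br{\cdot,\cdot}$ is denoted by $\HH^{-1}$. We impose no symmetry on these spaces. Dependence on $x$ is measured by
\begin{equation}\label{scaled-norm}
\norm{f}_{H^k_\epsilon\HH^1}^2=\sum_{j=0}^k\epsilon^{1-2j}\norm{\p_x^jf}_{L^2(\RR;\HH^1)}^2,
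\quad\text{so that}\quad
\norm{g(\epsilon\,\cdot)}_{H^k_\epsilon\HH^1}=\norm{g}_{H^k(\RR;\HH^1)}.
\end{equation}
Equations are understood in the sense of distributions.

Finally, let $Lf=2Q(\Mref,f)$ be the linearized collision operator, and let
\[
\Phi=\Big(\xi_1^2-\frac13\abs\xi^2\Big)\Mref,\qquad \Psi=\frac12\xi_1\big(\abs\xi^2-5\big)\Mref
\]
be the Burnett functions. In \eqref{NS} we take the Chapman-Enskog coefficients $\mu=\mu_0T^{1-\gamma/2}$ and $\varkappa=\varkappa_0T^{1-\gamma/2}$, where
\[
\mu_0=-\br{\Phi,L^{-1}\Phi}>0,\qquad\varkappa_0=-\br{\Psi,L^{-1}\Psi}>0,
\]
and $L^{-1}$ is defined in Lemma \ref{lem-Burnett}. By a theorem of Gilbarg \cite{Gilbarg}, the system \eqref{NS} has, up to translation, exactly one travelling wave $V_{\mathrm{NS}}(x-\sfs t)$ with limits $V_\pm$ at $\pm\infty$. Our main result is as follows.

\begin{theorem}\label{main}
There is $c_1>0$, and for every $k\ge1$ there are $\epsilon_0(k),C_k>0$, such that the following holds for $0<\epsilon<\epsilon_0(k)$. Let $V_{\mathrm{NS}}$ be any Navier-Stokes profile from $V_-$ to $V_+$, and set $\MNS=M_{V_{\mathrm{NS}}}$. Then \eqref{Boltzmann} has a solution $F$, even in $\xi_2$ and in $\xi_3$, such that
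\begin{equation}\label{main-estimate}
\norm{F-\MNS}_{H^k_\epsilon\HH^1}\le C_k\epsilon^2 .
\end{equation}
Moreover, every solution $\bar F$ of \eqref{Boltzmann} with
\begin{equation}\label{uniqueness-class}
\norm{\bar F-\MNS}_{H^1_\epsilon\HH^1}\le c_1\epsilon
\end{equation}
is a translate of $F$.
\end{theorem}

This contains Theorem 1.1 of \cite{Wynter}, where $\bar F$ is assumed to be even in $\xi_2,\xi_3$ and to satisfy \eqref{uniqueness-class} in $H^2_\epsilon\HH^1$. As in that work, no claim is made about the sign of $F$.

\begin{remark}
We have corrected some evident misprints in the definitions of \cite{Wynter}. Besides the standard collision rule, these are the factor $2$ in the exponent of the Maxwellian, the factor $\frac12$ in $\Psi$, the squares in \eqref{GS-norm}, and the weight $\epsilon^{1-2j}$ in \eqref{scaled-norm}. The last is printed there as $\epsilon^{1-2k}$, but is used in the form above.
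\end{remark}

We now describe earlier work. For hard spheres and hard cutoff potentials, weak shocks were constructed by Nicolaenko and Thurber \cite{NT} and by Caflisch and Nicolaenko \cite{CN}, through a generalized eigenvalue problem and a Lyapunov-Schmidt reduction to the Burgers equation. Duan, Li and Zhang \cite{DLZ} have recently extended that method to mixtures and cutoff soft potentials. For hard spheres, Liu and Yu proved positivity \cite{LY04}, and center manifolds were constructed in \cite{LY13} and by Pogan and Zumbrun \cite{PZ}. M\'etivier and Zumbrun \cite{MZ} instead linearized about the Navier-Stokes profile. Their approach was carried over to the Landau equation by Albritton, Bedrossian and Novack \cite{ABN}, and then to the present setting in \cite{Wynter}, which is the only previous proof we know. In these two works the linearized operator has variable coefficients. Estimating it requires a Kawashima compensator and a linear theory for the viscous shock. Inverting it requires a modified collision operator, a Galerkin scheme with artificial viscosity, a count of stable and unstable dimensions, and a continuity argument. None of these steps occurs below, nor does the semigroup extension theory used in \cite{Wynter}.

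Our proof combines several existing ideas. The ansatz $(1-\theta)M_-+\theta M_+$, and the derivation of a logistic equation for $\theta$ from one non-conserved moment, are due to Mott-Smith \cite{MS}. The splitting into a scalar equation and a remainder with constant coefficients follows \cite{NT,CN,PZ}. Making $L$ coercive by adding flux terms of finite rank is a device from the theory of boundary layers \cite{UYY,BG}, and the terms we add have the form used by Li, Lu and Sun \cite{LLS}. Lemma \ref{lem-Burnett} adapts the observation of \cite{MZ} that coercivity persists for nearby Gaussian weights. What we add is that, with the right choice of moment, these devices turn the Mott-Smith approximation into an exact reformulation of \eqref{Boltzmann}, which can be solved in the energy space alone.

Apart from textbook facts, we rely only on Lemma \ref{lem-GS} below, the expansions \eqref{RH-expansion}, and Gilbarg's uniqueness theorem.

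\section{Preliminaries}

Constants are independent of $\epsilon$, which is always taken small. We let
\[
\UU=\operatorname{span}\{\Mref,\ \xi_1\Mref,\ \xi_2\Mref,\ \xi_3\Mref,\ \abs\xi^2\Mref\}\subset\HH^1
\]
be the macroscopic space, and $\PP$ the orthogonal projection onto it in $\HH^0$. An element of $\HH^{-1}$ is \emph{microscopic} if it annihilates $\UU$.

\subsection{Estimates on the collision operator}

\begin{lemma}[Theorems 2.1 and 8.1, and Section 2, of \cite{GS}]\label{lem-GS}
There are $C,c_L>0$ such that
\begin{gather}
\norm{Q(f,g)}_{\HH^{-1}}\le C\norm f_{\HH^1}\norm g_{\HH^1},\label{trilinear}\\
-\br{Lf,f}\ge c_L\norm{(I-\PP)f}_{\HH^1}^2,\label{coercivity}\\
C^{-1}\|\br\xi^{\gamma/2}g\|_{H^s}\le\norm g_{N^{s,\gamma}}\le C\|\br\xi^{\gamma/2+s}g\|_{H^s}.\label{Sobolev}
\end{gather}
\end{lemma}

We also use the classical identities: $Q(f,g)$ is microscopic, $Q(M_V,M_V)=0$, and $L$ is symmetric and vanishes on $\UU$. For $V$ near $V_-$, the map $V\mapsto\Mref^{-1/2}M_V$ is smooth into the Schwartz class. By \eqref{Sobolev}, the maps $V\mapsto M_V$ and $V\mapsto\xi_1M_V$ are therefore smooth into $\HH^1$.

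Multiplication by $\xi_1$ need not map $\HH^1$ into $\HH^{-1}$, so we introduce the space of test functions
\[
\ca W=\{\psi\in\HH^1:\ \xi_1\psi\in\HH^0\}
\]
with its graph norm. Fix $\chi\in C_c^\infty(\RR^3)$ equal to $1$ near the origin, and set $\chi_n(\xi)=\chi(\xi/n)$.

\begin{lemma}\label{lem-cutoff}
For every $f\in\HH^1$ we have $\chi_nf\to f$ in $\HH^1$. The space $C_c^\infty(\RR^3)$ is dense in $\HH^1$ and in $\ca W$.
\end{lemma}
\begin{proof}
Let $g=\Mref^{-1/2}f$. The increment of $(1-\chi_n)g$ between $\xi$ and $\xi'$ is
\[
(1-\chi_n(\xi'))\big(g(\xi')-g(\xi)\big)+g(\xi)\big(\chi_n(\xi)-\chi_n(\xi')\big).
\]
In \eqref{GS-norm}, the single integral and the contribution of the first term tend to zero by dominated convergence. Since $\abs{\xi-\xi'}\le d(\xi,\xi')\le1$, the second term contributes at most
\[
\frac{C}{n^2}\int_{\abs\xi\le Cn}\br\xi^{\gamma+2s+1}g^2\dd\xi\int_{\abs z\le1}\abs z^{-1-2s}\dd z\le\frac Cn\norm g_{N^{s,\gamma}}^2 .
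\]
Thus $\chi_nf\to f$ in $\HH^1$, and also in $\ca W$ if $f\in\ca W$. For functions supported in a fixed ball, both norms are equivalent to that of $H^s$ by \eqref{Sobolev}, so density follows by mollification.
\end{proof}

The next lemma is the only place where a velocity weight is gained.

\begin{lemma}\label{lem-Burnett}
Let $\psi$ be a microscopic polynomial multiple of $\Mref$. There is a unique microscopic $L^{-1}\psi\in\HH^1$ with $L(L^{-1}\psi)=\psi$, and it belongs to $\ca W$.
\end{lemma}
\begin{proof}
Uniqueness follows from \eqref{coercivity}. For $\lambda>1$, let $Sf(\xi)=f(\lambda\xi)$. Since
\[
(\Mref^{-1/2}Sf)(\xi)=e^{-(\lambda^2-1)\abs\xi^2/4}\,(\Mref^{-1/2}f)(\lambda\xi),
\]
the bounds \eqref{Sobolev} show that $S:\HH^1\to\ca W$ is bounded. Both $S$ and $S^{-1}$ preserve the vanishing of the moments against $1,\xi,\abs\xi^2$. A change of variables gives
\[
Q(Sf,Sg)=\lambda^{-3-\gamma}SQ(f,g)
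\]
for $f,g\in C_c^\infty$, and hence for $f,g\in\HH^1$ by density.

Now $S^{-1}\Mref=M_{(\lambda^3,0,\lambda^2)}$ tends to $\Mref$ in $\HH^1$ as $\lambda\to1$. We fix $\lambda$ so close to $1$ that $S^{-1}\psi\in\HH^0$ and that, by \eqref{trilinear} and \eqref{coercivity}, the operator $-2Q(S^{-1}\Mref,\cdot)$ is coercive on the microscopic subspace of $\HH^1$. The Lax-Milgram theorem gives a microscopic $g\in\HH^1$ such that
\[
2Q(S^{-1}\Mref,g)=\lambda^{3+\gamma}S^{-1}\psi
\]
holds when tested on that subspace. Both sides annihilate $\UU$, so they are equal. Applying $\lambda^{-3-\gamma}S$ gives $L(Sg)=\psi$, and $Sg\in\ca W$ is microscopic.
\end{proof}

\subsection{Strategy of the proof}\label{sec-strategy}

We use the slow variable $y=\epsilon x$, write $'$ for $\p_y$, and write $\norm\cdot_k$ for the norm of $H^k(\RR_y)$, with values in the relevant space. Define
\begin{equation}\label{beta}
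\beta=\frac{15}{15\mu_0+4\varkappa_0},\qquad\theta_0(y)=\frac1{1+e^{-\beta y}},
\end{equation}
so that $\theta_0'=\beta\theta_0(1-\theta_0)$. The \emph{Mott-Smith profile} is
\[
\MMS(x)=M_-+\epsilon\,\theta_0(\epsilon x)D,\qquad D=\frac{M_+-M_-}{\epsilon},
\]
where $D$ is bounded in $\ca W$ as $\epsilon\to0$. We will show that the Boltzmann and Navier-Stokes profiles are both within $O(\epsilon^2)$ of $\MMS$, by putting both equations in the same form.

Let $X,Y$ be Hilbert spaces. Consider a family, indexed by $\epsilon$, of smooth maps $\sff(\theta,h)$ from $\{\abs\theta\le2,\ \norm h_X\le1\}$ to a Banach space. We call $\sff$
\begin{itemize}
\item \emph{regular} if $\sff$ and each of its derivatives are bounded uniformly in $\epsilon$;
\item \emph{admissible} if it is regular and $\sff(0,0)=\sff(1,0)=0$;
\item \emph{small} if it is admissible and $\epsilon^{-1}\sff(\theta,0)$ is regular.
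\end{itemize}
A \emph{logistic system} is a system for $(\theta,h):\RR\to\RR\times X$ of the form
\begin{equation}\label{NF}
\theta'=\beta\theta(1-\theta)+\sfp(\theta,h),\qquad h=\epsilon\,\ca G\big[\sfq(\theta,h)\big].
\end{equation}
Here $\sfp$ is real-valued and small, and $\sfq$ is $Y$-valued and admissible. The linear operator $\ca G:L^2(\RR;Y)\to L^2(\RR;X)$ is bounded uniformly in $\epsilon$ and commutes with translations. We write
\[
\theta=\theta_0+\eta,\qquad Z=(\eta,h),\qquad \norm Z_k=\max(\norm\eta_k,\norm h_k),\qquad\sff[Z]=\sff(\theta_0+\eta,h).
\]
Since $\norm\cdot_{L^\infty}\le\norm\cdot_1$, the last expression is defined whenever $\norm Z_1\le1$. The theorem rests on the following two propositions.

\begin{proposition}\label{prop-NF}
Given a logistic system, there is $c_0\in(0,1)$ with the following property. For $k\ge1$ and $\epsilon<\epsilon_0(k)$, the system has a solution with $\norm Z_k\le C_k\epsilon$, and every solution with $\norm{(\bar\theta-\theta_0,\bar h)}_1\le c_0$ is a translate of this one.
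\end{proposition}

\begin{proposition}\label{prop-reduction}
There are a logistic system with $X=\HH^1$, $Y=\HH^{-1}$, and a linear functional $\ell$ on $\HH^1$, bounded uniformly in $\epsilon$ and with $\ell(D)=1$, such that the following holds. A pair $(\theta,h)$ with $\norm Z_1\le1$ solves the system if and only if $\ell(h)\equiv0$ and
\begin{equation}\label{ansatz}
F(x)=M_-+\epsilon\big(\theta(\epsilon x)D+h(\epsilon x)\big)
\end{equation}
solves \eqref{Boltzmann}.
\end{proposition}

Proposition \ref{prop-NF} is proved in Section \ref{sec-fixed}, and Proposition \ref{prop-reduction} in Sections \ref{sec-energy} and \ref{sec-macro}. We first record the usual composition estimates.

\begin{lemma}\label{lem-composition}
Let $k\ge1$ and $\norm Z_k,\|\bar Z\|_k\le1$. If $\sff$ is admissible, then
\[
\norm{\sff[Z]}_k\le C_k,\qquad\norm{\sff[Z]-\sff[\bar Z]}_k\le C_k\norm{Z-\bar Z}_k .
\]
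If $\sff$ is small, then
\[
\norm{\sff[Z]}_k\le C_k(\epsilon+\norm h_k),\qquad
\norm{\sff[Z]-\sff[\bar Z]}_k\le C_k(\epsilon+\norm h_k)\norm{\eta-\bar\eta}_k+C_k\norm{h-\bar h}_k .
\]
\end{lemma}
\begin{proof}
If $\mathsf a$ is regular, then $\mathsf a[Z]$ is bounded. By the chain rule and $H^1\subset L^\infty$, its derivatives of orders $1,\dots,k$ are bounded in $L^2$. Hence multiplication by $\mathsf a[Z]$ is bounded on $H^k$. Applying this to the differential of $\sff$ along the segment from $\bar Z$ to $Z$ gives the Lipschitz bound. The first bound follows by taking $\bar Z=0$, since $\sff(\theta_0,0)$ and its derivatives decay exponentially.

If $\sff$ is small, then $\sff=\epsilon\,\sff_0(\theta)+\mathsf a(\theta,h)h$, with $\sff_0$ admissible and $\mathsf a=\int_0^1\p_h\sff(\theta,th)\dd t$ regular. This gives the third bound. For the fourth, pass from $(\eta,h)$ to $(\bar\eta,h)$ using $\p_\theta\sff=\epsilon\,\p_\theta\sff_0+(\p_\theta\mathsf a)h$, and then to $(\bar\eta,\bar h)$ using the Lipschitz bound.
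\end{proof}

\section{The Navier-Stokes approximation}

We begin with the fluid profile, assuming Proposition \ref{prop-NF}. The reduction of weak viscous shocks to a scalar equation is classical \cite{MP}; we include a proof since we need the value of $\beta$.

\begin{lemma}\label{lem-NS}
For $k\ge1$ and $\epsilon<\epsilon_0(k)$, some translate of $\MNS$ satisfies
\[
\norm{\MNS-\MMS}_{H^k_\epsilon\HH^1}\le C_k\epsilon^2 .
\]
\end{lemma}
\begin{proof}
Integrating the travelling wave form of \eqref{NS} from $-\infty$ gives $\rho=\sfs/(\sfs-u)$ and, for $w=(u,T-1)$, the planar system
\begin{equation}\label{planar}
\mathsf B\,\p_xw=G(w):=T^{\gamma/2-1}\begin{pmatrix}\frac{\sfs T}{\sfs-u}-1-\sfs u\\[3pt] u+\frac\sfs2u^2-\frac{3\sfs}2(T-1)\end{pmatrix},
\qquad\mathsf B=\begin{pmatrix}\mu_0&0\\0&\varkappa_0\end{pmatrix}.
\end{equation}
By the Rankine-Hugoniot conditions, $G$ vanishes at $0$ and at $w_+=(u_+,T_+-1)$. By \eqref{RH-expansion},
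\[
\bfe:=w_+/\epsilon=\bfe_0+O(\epsilon),\qquad\bfe_0=-\tfrac1{4\sfc}(3\sfc,2).
\]
The Jacobian of $G$ at $0$ is the symmetric matrix
\[
J(\sfs)=\begin{pmatrix}\sfs^{-1}-\sfs&1\\1&-\frac32\sfs\end{pmatrix},
\qquad\text{and}\qquad
J(\sfc)\bfe_0=0,\quad\frac{\mathrm dJ}{\mathrm d\sfs}(\sfc)=-\begin{pmatrix}\frac85&0\\0&\frac32\end{pmatrix}.
\]
The matrix $\mathsf B^{-1}J(\sfc)$ has negative trace, so its second eigenvalue is some $-\alpha<0$. Let $\bfn$ be a corresponding eigenvector. By symmetry, $\bfe_0\cdot\mathsf B\bfn=0$.

Set $w(x)=\epsilon(\theta\bfe+h\bfn)(\epsilon x)$ with $h$ scalar, and define $\sfg,\sfq$ by
\[
\sfg(\theta,h)\,\bfe+\sfq(\theta,h)\,\bfn=\epsilon^{-2}\mathsf B^{-1}\Big[G\big(\epsilon(\theta\bfe+h\bfn)\big)-\epsilon hJ(\sfc)\bfn\Big].
\]
Then \eqref{planar} becomes
\begin{equation}\label{NS-NF}
\theta'=\sfg(\theta,h),\qquad\epsilon h'+\alpha h=\epsilon\,\sfq(\theta,h).
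\end{equation}
We have $G(w)=J(\sfs)w+O(\abs w^2)$, and both $J(\sfs)\bfe$ and $J(\sfs)-J(\sfc)$ are $O(\epsilon)$. So $\sfg$ and $\sfq$ are regular, and they are admissible because $G(0)=G(w_+)=0$. Differentiating their definition in $\theta$ at $(0,0)$ and taking the scalar product with $\mathsf B\bfe_0$ gives
\[
\p_\theta\sfg(0,0)=\frac{\bfe_0\cdot(J(\sfs)-J(\sfc))\bfe}{\epsilon\,\bfe_0\cdot\mathsf B\bfe}
=\frac12\cdot\frac{\frac85\cdot9\sfc^2+\frac32\cdot4}{9\sfc^2\mu_0+4\varkappa_0}+O(\epsilon)=\beta+O(\epsilon).
\]
Let $\sfp=\sfg-\beta\theta(1-\theta)$. The function $\sfp(\cdot,0)$ vanishes at $0$ and $1$, its first derivative at $0$ is $O(\epsilon)$, and its derivatives of order at least three are $O(\epsilon)$. By Taylor's formula at $\theta=1$, its second derivative at $0$ is also $O(\epsilon)$, so $\sfp$ is small. Thus \eqref{NS-NF} is a logistic system with $X=Y=\RR$ and $\ca G=(\epsilon\p_y+\alpha)^{-1}$, a Fourier multiplier of norm $1/\alpha$.

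Proposition \ref{prop-NF} gives a solution with $\norm Z_k\le C_k\epsilon$. The corresponding $w$ connects $0$ to $w_+$, so by Gilbarg's uniqueness theorem it is a translate of the given profile. Let $\ca M(w)\in\HH^1$ be the Maxwellian with parameters $(\sfs/(\sfs-u),u,T)$, and put
\[
\mathsf m(\theta,h)=\epsilon^{-1}\Big[\ca M\big(\epsilon(\theta\bfe+h\bfn)\big)-M_-\Big]-\theta D .
\]
This map is admissible, and its $\theta$-derivatives of order at least two are $O(\epsilon)$, so it is small. Since $\MNS-\MMS=\epsilon(\eta D+\mathsf m[Z])(\epsilon x)$, the claim follows from Lemma \ref{lem-composition} and \eqref{scaled-norm}.
\end{proof}

\section{Fixed point argument}\label{sec-fixed}

\begin{proof}[Proof of Proposition \ref{prop-NF}]
In terms of $\eta$, the first equation of \eqref{NF} reads
\[
\eta'-\beta(1-2\theta_0)\eta=\sfp[Z]-\beta\eta^2 .
\]
The solution of $\eta'-\beta(1-2\theta_0)\eta=g$ with $\eta(0)=0$ is
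\[
\ca Ig(y)=\int_0^y\frac{\theta_0'(y)}{\theta_0'(t)}g(t)\dd t .
\]
Since $\frac14\beta e^{-\beta\abs y}\le\theta_0'(y)\le\beta e^{-\beta\abs y}$, the kernel is at most $4e^{-\beta\abs{y-t}}$ for $t$ between $0$ and $y$. So $\ca I$ is bounded on $L^2$ by Young's inequality, and then on every $H^k$ by the differential equation. The operator $\ca G$ commutes with difference quotients, so it too is uniformly bounded on $H^k$.

For $\norm Z_k\le1$, define $\ca TZ=(\tilde\eta,\tilde h)$ in two steps:
\[
\tilde h=\epsilon\,\ca G\,\sfq[Z],\qquad\tilde\eta=\ca I\Big(\sfp\big[(\eta,\tilde h)\big]-\beta\eta^2\Big).
\]
The fixed points of $\ca T$ are exactly the solutions of \eqref{NF} with $\theta(0)=\frac12$. By Lemma \ref{lem-composition}, the map $Z\mapsto\tilde h$ has size and Lipschitz constant at most $C_k\epsilon$. Applying the second part of that lemma to $\sfp$, we find $K_k\ge1$ such that
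\begin{align*}
\norm{\ca TZ}_k&\le K_k\big(\epsilon+\norm Z_k^2\big),\\
\norm{\ca TZ-\ca T\bar Z}_k&\le K_k\big(\epsilon+\norm Z_k+\|\bar Z\|_k\big)\norm{Z-\bar Z}_k .
\end{align*}
Let $\delta_k=1/(8K_k)$. For $\epsilon\le\delta_k/(2K_k)$, the map $\ca T$ is a contraction of the ball $\norm Z_k\le\delta_k$, and its fixed point satisfies $\norm Z_k\le2K_k\epsilon$. After decreasing $\epsilon_0(k)$, this is also the unique fixed point in the ball $\norm Z_1\le\delta_1$.

Now let $(\bar\theta,\bar h)$ be a solution with $\norm{(\bar\theta-\theta_0,\bar h)}_1\le c_0\le\frac14$. The function $\bar\theta$ is continuous with limits $0$ and $1$, so $\bar\theta(a)=\frac12$ for some $a$. Then $\abs{\theta_0(a)-\frac12}\le c_0$, which forces $\abs a\le Cc_0$. The translate $(\bar\theta,\bar h)(\cdot+a)$ is again a solution, and its $H^1$ distance to $(\theta_0,0)$ is at most $c_0+\abs a\norm{\theta_0'}_1$. For $c_0$ small this is at most $\delta_1$, so the translate is the fixed point found above.
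\end{proof}

Granting Proposition \ref{prop-reduction}, we can now prove the theorem.

\begin{proof}[Proof of Theorem \ref{main}]
The statement is invariant under translations, so we may assume that $\MNS$ satisfies the estimate of Lemma \ref{lem-NS}. Apply Proposition \ref{prop-NF} to the system of Proposition \ref{prop-reduction}, and define $F$ by \eqref{ansatz}. Then $F$ solves \eqref{Boltzmann}, and
\[
\norm{F-\MMS}_{H^k_\epsilon\HH^1}=\epsilon\norm{\eta D+h}_k\le C_k\epsilon^2 .
\]
Together with Lemma \ref{lem-NS}, this proves \eqref{main-estimate}.

Let $\bar F$ be a solution satisfying \eqref{uniqueness-class}, and write $\bar F=\MMS+\epsilon U(\epsilon x)$. Then $\norm U_1\le c_1+C_k\epsilon\le2c_1$. Set $\bar\eta=\ell(U)$ and $\bar h=U-\bar\eta D$. Then $\bar F$ has the form \eqref{ansatz} with $\ell(\bar h)=0$, and $\norm{(\bar\eta,\bar h)}_1\le Cc_1\le c_0$ if $c_1$ is small. By Proposition \ref{prop-reduction}, the pair $(\theta_0+\bar\eta,\bar h)$ solves the logistic system. By Proposition \ref{prop-NF}, $\bar F$ is a translate of $F$.

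Finally, let $R$ be the reflection in $\xi_2$ or in $\xi_3$. It is an isometry of $\HH^1$ which commutes with $Q$ and fixes $\MNS$. So $RF$ is a solution satisfying \eqref{uniqueness-class}, and $RF=F(\cdot+a)$ for some $a$. Then $F=F(\cdot+2a)$. Since $F$ has distinct limits $M_\pm$ at $\pm\infty$, we get $a=0$.
\end{proof}

\section{Linear energy estimates}\label{sec-energy}

We write $A=\xi_1-\sfs$. If $h\in L^2(\RR;\HH^1)$ and $Ah'=z\in L^2(\RR;\HH^{-1})$, then
\begin{equation}\label{testing}
\br{h,A\psi}'=\br{z,\psi}\qquad\text{for all }\psi\in\ca W .
\end{equation}
Indeed, this holds for $\psi\in C_c^\infty$ by definition, and extends to $\ca W$ by Lemma \ref{lem-cutoff}. The following lemma is all the linear existence theory we need. Its proof is the duality argument of Lions \cite{Lions}.

\begin{lemma}\label{lem-linear}
Let $\Lambda:\HH^1\to\HH^{-1}$ be bounded and symmetric, with $\br{\Lambda f,f}\ge\delta\norm f_{\HH^1}^2$ for some $\delta>0$. For every $z\in L^2(\RR;\HH^{-1})$, the equation
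\[
\epsilon Ah'+\Lambda h=z
\]
has a unique solution $h=\ca Gz\in L^2(\RR;\HH^1)$. The operator $\ca G$ has norm at most $1/\delta$ and commutes with translations.
\end{lemma}
\begin{proof}
For $\varphi\in C_c^\infty(\RR\times\RR^3)$, set $\ca L^*\varphi=-\epsilon A\varphi'+\Lambda\varphi$. Since $\int\br{A\varphi',\varphi}\dd y=0$, pairing with $\varphi$ gives
\[
\delta\norm\varphi_{L^2\HH^1}\le\norm{\ca L^*\varphi}_{L^2\HH^{-1}} .
\]
Hence $\ca L^*\varphi\mapsto\int\br{z,\varphi}\dd y$ is a well-defined functional on a subspace of $L^2\HH^{-1}$, of norm at most $\delta^{-1}\norm z_{L^2\HH^{-1}}$. By the Hahn-Banach theorem it is represented by some $h\in L^2\HH^1$ with the same bound. This $h$ solves the equation.

For uniqueness, let $z=0$. The coefficients do not depend on $y$, so after mollifying in $y$ we may assume that $h\in H^2(\RR;\HH^1)$. Then \eqref{testing} gives $\br{\Lambda h,\psi}=-\epsilon\br{h',A\psi}$ for every $y$ and every $\psi\in\ca W$. Taking $\psi=\chi_nh(y)$ and integrating, we obtain
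\[
\int\br{\Lambda h,\chi_nh}\dd y=-\frac\epsilon2\int\br{h,A\chi_nh}'\dd y=0 .
\]
By Lemma \ref{lem-cutoff} and the uniform boundedness principle, $\chi_nh\to h$ in $L^2\HH^1$. Thus $\int\br{\Lambda h,h}\dd y=0$ and $h=0$. Uniqueness implies that $\ca G$ is linear and commutes with translations.
\end{proof}

\section{Macroscopic reduction}\label{sec-macro}

It remains to prove Proposition \ref{prop-reduction}. We first choose the extra moment in the Mott-Smith method, and use it to make $L$ coercive.

\subsection{The acoustic mode and the flux penalty}

Let
\[
A_0=\xi_1-\sfc=A+\epsilon\omega,\qquad\omega=\frac{\sfs-\sfc}{\epsilon}=-\frac12+O(\epsilon).
\]
By \eqref{RH-expansion}, we have $D=r+O(\epsilon)$ in $\ca W$, where
\[
r=-\frac1{4\sfc}\big(3\sfc\,\xi_1+\abs\xi^2\big)\Mref\in\UU,
\qquad
A_0r=-\frac1{4\sfc}\big(3\sfc\,\Phi+2\Psi\big).
\]
The function $A_0r$ is microscopic, so Lemma \ref{lem-Burnett} provides
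\[
\phi=L^{-1}A_0r\in\ca W .
\]
The operator $L$ preserves parity in $\xi_1$, so $\br{\Phi,L^{-1}\Psi}=\br{\Psi,L^{-1}\Phi}=0$. Using $9\sfc^2=15$ and $\int\abs\xi^4\Mref\dd\xi=15$, we get
\begin{equation}\label{nu}
\nu:=-\br{r,A_0\phi}=\frac{15\mu_0+4\varkappa_0}{16\sfc^2},\qquad\br{r,r}=\frac{30}{16\sfc^2},\qquad\frac{\br{r,r}}{2\nu}=\beta .
\end{equation}
Choose a basis $\psi_1=r,\psi_2,\dots,\psi_5$ of $\UU$, let $\psi_6=\phi$, and define the fluxes and the penalized operator by
\[
j_i(f)=\br{f,A\psi_i}\quad(1\le i\le6),\qquad\Lambda f=-Lf+\sum_{i=1}^6j_i(f)A\psi_i .
\]
Each $A\psi_i$ lies in $\HH^0$, so $\Lambda:\HH^1\to\HH^{-1}$ is bounded and symmetric.

\begin{lemma}\label{lem-penalty}
There is $\delta>0$ such that $\br{\Lambda f,f}\ge\delta\norm f_{\HH^1}^2$ for all $f\in\HH^1$ and all small $\epsilon$.
\end{lemma}
\begin{proof}
We claim that at $\epsilon=0$, where $A=A_0$, the map $j=(j_1,\dots,j_6)$ is injective on $\UU$. For $f=\big(a_0+a_1\xi_1+a_2\xi_2+a_3\xi_3+\frac12a_4(\abs\xi^2-3)\big)\Mref$, the conditions $j_1=\dots=j_5=0$ read
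\[
a_1=\sfc a_0,\qquad a_0+a_4=\sfc a_1,\qquad a_2=a_3=0,\qquad a_1=\tfrac32\sfc a_4 .
\]
They force $f$ to be a multiple of $r$, and $j_6(r)=-\nu\ne0$. This proves the claim. Since $\UU$ is finite-dimensional, for small $\epsilon$ and all $f\in\HH^1$ we have
\[
\norm{\PP f}_{\HH^1}\le C\abs{j(\PP f)}\le C\abs{j(f)}+C\norm{(I-\PP)f}_{\HH^1} .
\]
On the other hand, $\br{\Lambda f,f}\ge c_L\norm{(I-\PP)f}_{\HH^1}^2+\abs{j(f)}^2$ by \eqref{coercivity}.
\end{proof}

\subsection{Derivation of the logistic system}

\begin{proof}[Proof of Proposition \ref{prop-reduction}]
We use two exact properties of $D$. First, $AD$ is microscopic by \eqref{RH}, so $j_i(D)=0$ for $i\le5$. Second, expanding $Q(M_+,M_+)=0$ gives $LD=-\epsilon Q(D,D)$. By the second property, $F$ in \eqref{ansatz} solves \eqref{Boltzmann} if and only if
\begin{equation}\label{remainder}
\epsilon Ah'-Lh=\epsilon\big(\ca N(\theta,h)-\theta'AD\big),
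\end{equation}
where
\[
\ca N(\theta,h)=-\theta(1-\theta)Q(D,D)+2\theta Q(D,h)+Q(h,h).
\]
The symmetry of $L$ and the definition of $\phi$ give, for $f\in\HH^1$,
\begin{equation}\label{Lphi}
\br{Lf,\phi}=\br{f,A_0r}=j_1(f)+\epsilon\omega\br{f,r}.
\end{equation}
Since $j_6(D)=-\nu+O(\epsilon)$, we may define $\ell=j_6/j_6(D)$ and
\[
\sfg(\theta,h)=\frac{\br{\ca N(\theta,h),\phi}+\omega\br{h,r}}{j_6(D)},\qquad
\sfq(\theta,h)=\ca N(\theta,h)-\sfg(\theta,h)AD .
\]
By \eqref{trilinear}, these are polynomials of degree two in $(\theta,h)$ with uniformly bounded coefficients, and they vanish at $(0,0)$ and $(1,0)$. So they are admissible, with values in $\RR$ and $\HH^{-1}$. Moreover $\sfg(\theta,0)=\beta_\epsilon\theta(1-\theta)$, where by \eqref{Lphi} and \eqref{nu},
\[
\beta_\epsilon=-\frac{\br{Q(D,D),\phi}}{j_6(D)}=\frac{\br{LD,\phi}}{\epsilon\,j_6(D)}=\frac{\omega\br{D,r}}{j_6(D)}=\beta+O(\epsilon).
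\]
Hence $\sfp=\sfg-\beta\theta(1-\theta)$ is small. By Lemmas \ref{lem-linear} and \ref{lem-penalty}, the equations
\begin{equation}\label{kinetic-NF}
\theta'=\sfg(\theta,h),\qquad\epsilon Ah'+\Lambda h=\epsilon\,\sfq(\theta,h)
\end{equation}
form a logistic system. We must show that, for $\norm Z_1\le1$, it is equivalent to \eqref{remainder} together with $j_6(h)=0$.

The function $\sfq$ is microscopic, and $\br{\sfq,\phi}=-\omega\br{h,r}$ by the definition of $\sfg$. Combined with \eqref{Lphi}, this gives the key identity
\begin{equation}\label{key}
\br{Lh+\epsilon\sfq,\psi_i}=\begin{cases}0,&1\le i\le5,\\ j_1(h),&i=6.\end{cases}
\end{equation}
We also note that \eqref{remainder} can be rewritten as
\begin{equation}\label{remainder2}
\epsilon Ah'=Lh+\epsilon\sfq+\epsilon(\sfg-\theta')AD .
\end{equation}

Suppose that \eqref{kinetic-NF} holds. Test its second equation with $\psi_i$, using \eqref{testing} and \eqref{key}. This yields
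\[
\epsilon\,j_i(h)'+\sum_{m=1}^6\br{A\psi_m,\psi_i}j_m(h)=\delta_{i6}\,j_1(h),\qquad1\le i\le6 .
\]
Thus $j(h)\in L^2(\RR;\RR^6)$ solves a homogeneous linear ODE with constant coefficients. Its Fourier transform is supported in a finite set, so $j(h)=0$. Then $\Lambda h=-Lh$, and \eqref{remainder2} holds with $j_6(h)=0$.

Conversely, suppose that \eqref{remainder2} holds and $j_6(h)=0$. Testing with $\psi_i$ for $i\le5$ shows that $j_i(h)$ is constant, and it vanishes because it lies in $L^2$. Testing with $\phi$ then gives $(\sfg-\theta')j_6(D)=0$. So $\theta'=\sfg$ and $\Lambda h=-Lh$, and \eqref{remainder2} becomes the second equation of \eqref{kinetic-NF}.
\end{proof}

\end{document}
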